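\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\begin{document}

\title{On the Capacity of State-Dependent Orthogonal Relay Channels:
A Counterexample and a Corrected Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal relay channels governed by a state sequence that only the destination knows are considered. The main theorem of Estella Aguerri and G\"und\"uz asserts that partial decode-compress-and-forward (pDCF) achieves the capacity of every such channel. It is shown that this theorem is false, so that no proof of it, simpler or otherwise, exists. On an explicit family of binary-input channels, a repetition code combined with a one-bit relay function exceeds the claimed capacity by an arbitrarily large factor. The invalid step of the converse is identified, and short proofs are given for parts of the theorem that can be kept. The pDCF rate is always achievable. If the relay-destination link does not depend on the state, a converse holds with one additional mutual information term. If, moreover, the state is a uniform group element acting on the input alphabet, the claimed formula is the capacity.
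\end{abstract}

\begin{IEEEkeywords}
Capacity, channels with state, relay channel, partial decode-compress-and-forward, counterexample.
\end{IEEEkeywords}

\section{Introduction}

We study a relay channel made of three orthogonal links: source to relay, relay to destination, and source to destination. The links are controlled by an i.i.d.\ state sequence that is revealed to the destination alone. As in \cite{AG}, we call this the ORC-D model. It describes, for instance, a relay that suffers from interference known to the destination.

Three classical schemes of Cover and El Gamal \cite{CEG} apply to this model. In decode-and-forward (DF) the relay removes the noise, but has to do so without the state. In compress-and-forward (CF) the destination can use the state, but some of the relay's rate is spent on noise. In partial decode-compress-and-forward (pDCF) the relay decodes one layer of the message and compresses its observation given that layer. Theorem~1 of \cite{AG} states that pDCF achieves the capacity of every ORC-D.

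This work began as an attempt to simplify the proof of that theorem. \emph{We do not prove the theorem, because it is false as stated.} The reason is that a relay can reduce noise without decoding anything. If the source repeats a symbol, the relay can add up its observations. The signal then grows faster than the noise, and the state contributes only an offset that the destination knows. Our results are as follows.

\begin{itemize}
\item We give ORC-D channels on which the claimed capacity is an arbitrarily small fraction of the true one. Apart from standard information inequalities, the proof needs only Shannon's channel coding theorem.
\item We locate the error in the converse of \cite{AG}.
\item We prove the achievability half of the theorem for every ORC-D, directly from the typicality lemmas.
\item For relay-destination links that do not depend on the state, we prove a corrected converse. We deduce that the claimed formula does hold when the state is a uniform group element acting on the input.
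\end{itemize}

Several related capacity results are known. CF is optimal when the relay's observation is determined by the source input and the destination's observation \cite{Kim}. It is also optimal for a class of modulo-sum channels, whose capacity can lie below the cut-set bound \cite{ARY}. Kang and Ulukus showed that pDCF is optimal for a class of diamond channels \cite{KU}. For relays whose observation is i.i.d.\ regardless of the input, Ahlswede and Han conjectured that CF is optimal \cite{AH}, and upper bounds were obtained in \cite{TU,EGN}. A different proposed capacity formula for the relay channel was recently refuted in \cite{Shiu}. We know of no earlier counterexample to \cite{AG}.

The tools we use have precedents. Linear operations on symbols that are not individually decoded appear in \cite{KM,NG}, and a two-letter linear relay improves on the usual DF and CF rates for some Gaussian channels \cite{EMZ}. Lemma~\ref{lem:sdpi} rests on a standard strong data processing argument based on minorization; see \cite{Rag}. Our converse applies the auxiliary variables of \cite{KU} to the pair formed by the input and the state, and ends with a one-case form of the time-sharing step in \cite[Lemma~3]{AG}. The group case extends the use of uniform inputs in \cite{ARY,TU}.

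Section~\ref{sec:model} contains the model and the two main theorems, which are proved in Sections~\ref{sec:counter} and~\ref{sec:repair}. Section~\ref{sec:cut} relates them to the cut-set bound, and Section~\ref{sec:concl} concludes.

We write $X_i^j=(X_i,\dots,X_j)$, which is empty if $i>j$, and $X^n=X_1^n$. The sequence $Z^n$ without its $i$th entry is $Z^{n\setminus i}$. Logarithms are binary, $h_2$ is the binary entropy function, $h_2^{-1}$ takes values in $[0,1/2]$, and $a\star b=a(1-b)+b(1-a)$. Numbering in \cite{AG} refers to its arXiv version.

\section{System Model and Main Results}\label{sec:model}

All alphabets are finite. The source has inputs $X$ and $X'$, and the relay has input $X_R$. Given these inputs and the state $Z$, three independent memoryless links
\[
p(y|x,z),\qquad p(s|x_R,z),\qquad p(y'|x',z)
\]
deliver $Y$ to the relay and $(S,Y')$ to the destination. The state is i.i.d.\ and independent of the uniform message $W$. The source maps $W$ to $(X^n,X'^n)$, the relay input $X_{R,i}$ is a function of $Y^{i-1}$, and the destination estimates $W$ from $(S^n,Y'^n,Z^n)$. The capacity $\mathcal C$ is the supremum of the rates achievable with vanishing average error probability. Let
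\[
R_1=\max_{p(x_R)}I(X_R;S|Z),\qquad R_2=\max_{p(x')}I(X';Y'|Z).
\]
We call the relay link \emph{state-free} if $p(s|x_R,z)=p(s|x_R)$.

Let $\mathcal P$ be the set of pmf's of the form
\[
p(u,x)\,p(z)\,p(y|x,z)\,p(v|u,y),
\]
where $U$ and $V$ have finite alphabets of any size. Our $(X,X',Y,S,Y',V)$ are $(X_1,X_2,Y_R,Y_1,Y_2,\hat Y_R)$ in \cite{AG}. Define the pDCF rate
\begin{align}
F(R_1)=\sup_{\mathcal P}\ & I(U;Y)+I(X;V|U,Z)\nonumber\\
\text{s.t. }\ & I(U;Y)+I(Y;V|U,Z)\le R_1.\label{eq:F}
\end{align}
Theorem~1 of \cite{AG} claims that every ORC-D satisfies
\begin{equation}\label{eq:claim}
\mathcal C=R_2+F(R_1),
\end{equation}
with the supremum restricted to $|\mathcal U|\le|\mathcal X|+3$ and $|\mathcal V|\le|\mathcal U||\mathcal Y|+1$. Such restrictions cannot increase $F$, so the following theorem disproves the claim.

\begin{theorem}\label{th:counter}
Let $0<\theta<1$, and let $k$ be a positive integer such that
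\[
\delta\triangleq\frac{\sqrt{2\theta/k}}{1-\theta}\le\frac12 .
\]
There is an ORC-D with $|\mathcal X|=2$, $|\mathcal Y|=|\mathcal Z|=2k$, $R_2=0$, and a state-free relay link with $R_1=1/k$, for which
\[
F(R_1)\le(1-\theta)R_1,\qquad \mathcal C\ge(1-h_2(\delta))R_1 .
\]
\end{theorem}
\begin{proof}
See Section~\ref{sec:counter}.
\end{proof}

For $\theta=1/2$ and $k=400$ we have $\delta=0.1$ and $h_2(\delta)<0.47$. Hence
\[
R_2+F(R_1)\le0.5\,R_1<0.53\,R_1<\mathcal C .
\]
Taking $\theta$ close to $1$ and then $k$ large makes $F(R_1)/\mathcal C$ as small as we wish.

To state what remains true, define
\begin{align}
G(R_1)=\sup_{\mathcal P}\ & I(U;Y)+I(X,Z;V|U)\nonumber\\
\text{s.t. }\ & I(U;Y)+I(Y;V|U)\le R_1.\label{eq:G}
\end{align}
This is \eqref{eq:F} with $I(Z;V|U)$ added both to the objective and to the left side of the constraint. Let $F_n$ denote \eqref{eq:F} evaluated for $n$ uses of the source-relay link, regarded as a single use.

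We say that the state is a \emph{uniform group state} if $Z$ is uniform on a finite group acting on $\mathcal X$, and $p(y|x,z)$ depends on $(x,z)$ only through $z\cdot x$.

\begin{theorem}\label{th:repair}
\begin{enumerate}
\item[(a)] Every ORC-D satisfies $\mathcal C\ge R_2+F(R_1)$.
\item[(b)] If the relay link is state-free, then
\[
\mathcal C=R_2+\sup_{n\ge1}\frac{F_n(nR_1)}{n}\le R_2+G(R_1).
\]
\item[(c)] If the relay link is state-free and $Z$ is a uniform group state, then \eqref{eq:claim} holds, including the cardinality bounds.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:repair}.
\end{proof}

\subsection{Comparison with previous relay channel models}

In the channel of Theorem~\ref{th:counter}, $Y^n$ is i.i.d.\ whatever the source sends. After the relay link is replaced by a noiseless link of rate $R_1$, the channel therefore belongs to the model of Ahlswede and Han, with $Y$ as the helper's observation and $Z$ as the channel output. Their conjectured capacity \cite{AH}, in the form given in \cite{TU}, is the maximum of $I(X;Z|V)$ over $p(x)p(v|y)$ subject to $I(Y;V|Z)\le R_1$.

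Here $X$ is independent of $V$ and also of $Z$, so $I(X;Z|V)=I(X;V|Z)$. The same is true conditionally on a time-sharing variable $U$. The conjectured expression is thus at most $F(R_1)$, while the scheme of Lemma~\ref{lem:rep} applies unchanged. So the Ahlswede--Han conjecture also fails for this channel, even if time sharing is allowed.

\section{Proof of Theorem \ref{th:counter}}\label{sec:counter}

Let $X\in\{0,1\}$, let $Z$ be uniform on $\mathbb Z_{2k}$, and let
\begin{equation}\label{eq:chan}
Y=X+Z+N \pmod{2k}.
\end{equation}
The noise $N$ is independent of $(X,Z)$, with
\[
\Pr\{N=j\}=\frac{1-\theta}{1+\theta}\,\theta^{|j|},\qquad j\in\mathbb Z.
\]
It has mean zero and variance $2\theta/(1-\theta)^2$. The relay link is a binary erasure channel with erasure probability $1-1/k$, and $Y'$ is constant. Thus $R_1=1/k$ and $R_2=0$.

We first bound $\mathcal C$ from below, and then bound $F$ from above.

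\subsection{Achievability}

For any ORC-D, call $(r,\rho)$, with $r\ge0$ and $\rho>0$, a \emph{relaying pair} if there are codes of every large length $m$ with the following properties. The source encodes one of at least $2^{mr}$ messages into $X^m$. The relay maps $Y^m$ to an index of at most $\lceil m\rho\rceil$ bits. The message can be recovered from this index and $Z^m$ with error probability tending to zero.

\begin{lemma}\label{lem:link}
If $(r,\rho)$ is a relaying pair, then $\mathcal C\ge R_2+r\min\{1,R_1/\rho\}$.
\end{lemma}
\begin{proof}
The relay forwards each index during the next block. See Appendix~\ref{app:link}.
\end{proof}

\begin{lemma}\label{lem:rep}
For the channel \eqref{eq:chan}, $(r,1/k)$ is a relaying pair whenever $0\le r<(1-h_2(\delta))/k$.
\end{lemma}
\begin{proof}
For an integer $t$, let $\tau(t)=0$ if $t\bmod 2k$ lies in $\{0,\dots,k-1\}$, and $\tau(t)=1$ otherwise. Then $\tau(t+k)=\tau(t)\oplus1$.

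The source repeats a bit $b$ over $k$ channel uses. Let $\bar Y$, $\bar Z$ and $\bar N$ be the sums of the outputs, states and noise samples over these uses, so that $\bar Y\equiv kb+\bar Z+\bar N\pmod{2k}$. The relay records the single bit $\tau(\bar Y)$. The destination computes
\[
\tau(\bar Y)\oplus\tau(\bar Z)=b\oplus E,\qquad E\triangleq\tau(\bar Z+\bar N)\oplus\tau(\bar Z).
\]
A shift by one changes $\tau$ at exactly two of the $2k$ residues, so a shift by $j$ changes it at no more than $2|j|$ of them. Since $\bar Z$ is uniform modulo $2k$ and independent of $\bar N$,
\[
\Pr\{E=1\}\le\frac{\mathbb E|\bar N|}{k}\le\frac{\sqrt{k\,\mathrm{Var}(N)}}{k}=\delta .
\]
The variable $E$ does not depend on $b$, and is i.i.d.\ across disjoint groups of $k$ uses. Each group therefore costs the relay one bit and provides one use of a binary symmetric channel with crossover probability at most $\delta\le1/2$. The channel coding theorem completes the proof.
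\end{proof}

Lemmas~\ref{lem:link} and~\ref{lem:rep} give $\mathcal C\ge(1-h_2(\delta))R_1$.

\subsection{Upper bound on the pDCF rate}

\begin{lemma}\label{lem:sdpi}
For the channel \eqref{eq:chan}, every pmf in $\mathcal P$ satisfies $I(U;Y)=0$ and
\[
I(X;V|U,Z)\le(1-\theta)\,I(Y;V|U,Z).
\]
\end{lemma}
\begin{proof}
The state is uniform and independent of $(U,X,N)$, so $Y$ is independent of $U$.

Since $\Pr\{N=j\}\ge\theta\Pr\{N=j\pm1\}$, summing over a residue class gives $p(y|x,z)\ge\theta\,p(y|\tilde x,z)$ for all $x,\tilde x\in\{0,1\}$. Now condition throughout on $(U,Z)=(u,z)$, and omit this from the notation. Then $X-Y-V$ is a Markov chain. Averaging over $\tilde x$ gives $p(y|x)\ge\theta p(y)$, that is, $p(x|y)\ge\theta p(x)$. Hence
\[
p(x|y)=\theta p(x)+(1-\theta)q(x|y)
\]
for a channel $q$ from $\mathcal Y$ to $\mathcal X$.

Write $q\mu$ for the output law of $q$ under the input law $\mu$. Averaging the last display under $p_Y$ and under $p_{Y|v}$ gives
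\[
p_X=qp_Y,\qquad p_{X|v}=\theta p_X+(1-\theta)\,qp_{Y|v}.
\]
By convexity of relative entropy and then data processing,
\begin{align*}
D(p_{X|v}\|p_X)&\le(1-\theta)\,D(qp_{Y|v}\|qp_Y)\\
&\le(1-\theta)\,D(p_{Y|v}\|p_Y).
\end{align*}
Averaging over $(u,z,v)$ proves the lemma.
\end{proof}

By Lemma~\ref{lem:sdpi}, every pmf that meets the constraint in \eqref{eq:F} has objective at most $(1-\theta)R_1$. This proves Theorem~\ref{th:counter}.

\subsection{The invalid step in the original converse}

Step $(m)$ in the proof of Lemma~2 of \cite{AG} (Appendix~B there) uses the equality
\begin{multline}\label{eq:wrong}
\sum_{i=1}^n I(X_i;Y^{i-1}|X_{i+1}^n,Z^{n\setminus i})\\
=\sum_{i=1}^n I(X_{i+1}^n;Y_i|Y^{i-1},Z^{n\setminus i})
\end{multline}
as an instance of the Csisz\'ar sum identity. That identity allows conditioning on a fixed random variable, but $Z^{n\setminus i}$ changes with $i$.

To see that \eqref{eq:wrong} fails, take $n=2$, let $X_1=X_2$ be a uniform bit, and let $Y_i=X_i\oplus Z_i$ with independent uniform state bits. The left side is $I(X_2;Y_1|Z_1)=1$, and the right side is $I(X_2;Y_1|Z_2)=0$. The converse needs the left side to be at most the right side. Theorem~\ref{th:counter} shows that no other choice of auxiliary variables can close this gap.

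\section{Proof of Theorem \ref{th:repair}}\label{sec:repair}

\subsection{Achievability}

\begin{lemma}\label{lem:ach}
For any pmf in $\mathcal P$, $(r,\rho)$ is a relaying pair if
\begin{align*}
0\le r&<I(U;Y)+I(X;V|U,Z),\\
\rho&>I(U;Y)+I(Y;V|U,Z).
\end{align*}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

Take a pmf that is feasible in \eqref{eq:F}. If its objective is zero, the direct link alone suffices. Otherwise $R_1>0$, and we apply Lemma~\ref{lem:link} with $r$ increasing to the objective and $\rho$ decreasing to $R_1$. This proves part~(a). The same argument, with $n$ uses of the source-relay link regarded as one, gives $\mathcal C\ge R_2+F_n(nR_1)/n$ for every $n$.

\subsection{Converse}

Suppose that the relay link is state-free. For any code, $S^n-Y^n-(W,X^n,Z^n)$ is a Markov chain, and
\begin{equation}\label{eq:pipe}
I(Y^n;S^n)\le I(X_R^n;S^n)\le nR_1 .
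\end{equation}
For codes of rate $R$ with vanishing error probability, Fano's inequality gives $\epsilon_n\to0$ such that
\begin{align}
n(R-\epsilon_n)&\le I(W;S^n|Z^n)+I(W;Y'^n|S^n,Z^n)\nonumber\\
&\le I(X^n;S^n|Z^n)+nR_2 .\label{eq:fano}
\end{align}
The last step uses data processing for the first term. The second term is at most $\sum_i[H(Y'_i|Z_i)-H(Y'_i|X'_i,Z_i)]\le nR_2$.

By the Markov chain and \eqref{eq:pipe}, $I(Y^n;S^n|Z^n)\le nR_1$. Thus a constant $U$ and $V=S^n$ are feasible for $F_n(nR_1)$, and \eqref{eq:fano} yields the equality in part~(b). The inequality in part~(b) follows from \eqref{eq:fano}, the bound $I(X^n;S^n|Z^n)\le I(X^n,Z^n;S^n)$, and the next lemma with $M=S^n$.

\begin{lemma}\label{lem:conv}
Let $X^n$ be independent of $Z^n$, and let $Y^n$ be the output of the source-relay link. If $M$ is finite-valued, $M-Y^n-(X^n,Z^n)$ is a Markov chain, and $I(Y^n;M)\le nR_1$, then
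\[
I(X^n,Z^n;M)\le nG(R_1).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

\subsection{Uniform group states}

We show that $G(R_1)\le F(R_1)$ for a uniform group state. Fix a pmf in $\mathcal P$. Let $K$ be a uniform group element independent of $(U,X,Z)$, and use $\tilde X=K\cdot X$ as the input. Generate $\tilde Y$ and $\tilde V$ with the same channel and the same $p(v|u,y)$. The new pmf again belongs to $\mathcal P$.

For each $z$ the product $zK$ is uniform. So, given $Z=z$, the tuple $(U,Z\cdot\tilde X,\tilde Y,\tilde V)$ has the unconditional law of $(U,Z\cdot X,Y,V)$. Consequently,
\begin{align*}
I(U;\tilde Y)&=I(U;Y),\\
I(\tilde Y;\tilde V|U,Z)&=I(Y;V|U),\\
I(\tilde X;\tilde V|U,Z)&=I(Z\cdot X;V|U)=I(X,Z;V|U).
\end{align*}
The last line uses that $x\mapsto z\cdot x$ is a bijection, and that $V-(U,Z\cdot X)-(X,Z)$ is a Markov chain.

Thus the new pmf has in \eqref{eq:F} the objective and constraint values that the old one has in \eqref{eq:G}. Parts (a) and (b) now give \eqref{eq:claim}. The cardinality bounds follow from the next lemma, after padding $\mathcal U$ with unused letters if necessary.

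\begin{lemma}\label{lem:card}
For every ORC-D, $F$ is unchanged by the restrictions $|\mathcal U|\le|\mathcal X|+2$ and $|\mathcal V|\le|\mathcal Y|+2$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:card}.
\end{proof}

The channel \eqref{eq:chan} violates the hypothesis of part~(c) in one respect only: its input set $\{0,1\}$ is not closed under the shifts by $Z$.

\section{Comparison with the Cut-Set Bound}\label{sec:cut}

The cut-set bound for the ORC-D is
\[
R_{\mathrm{CS}}=R_2+\min\{R_1,\max_{p(x)}I(X;Y|Z)\}.
\]
In Theorem~\ref{th:counter} it is at most $R_1$. The repetition scheme therefore attains at least a fraction $1-h_2(\delta)$ of the cut-set bound, and pDCF at most a fraction $(1-\theta)/(1-h_2(\delta))$ of it.

The conclusion of \cite{AG} that the capacity can lie below the cut-set bound is nevertheless correct. Both binary examples of \cite{AG} satisfy Theorem~\ref{th:repair}(c) when the state bit is uniform and the relay link is state-free. Consider the example $Y=X\oplus Z\oplus N$, with $N\sim\mathrm{Ber}(\beta)$, $0<\beta<1/2$, $0<R_1<1$ and $R_2=0$. Here $\mathcal C=G(R_1)$.

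For any pmf in $\mathcal P$, $Y$ is uniform and independent of $U$, and $N$ is independent of $(U,Y,V)$. Since $X\oplus Z=Y\oplus N$, problem \eqref{eq:G} is to maximize $1-H(Y\oplus N|U,V)$ subject to $H(Y|U,V)\ge1-R_1$. Mrs.\ Gerber's lemma \cite{WZ} states that
\[
H(Y\oplus N|A)\ge h_2\big(\beta\star h_2^{-1}(H(Y|A))\big)
\]
when $N\sim\mathrm{Ber}(\beta)$ is independent of $(Y,A)$. Equality holds when $U$ is constant and $V$ is $Y$ passed through a binary symmetric channel. Hence
\[
\mathcal C=1-h_2\big(\beta\star h_2^{-1}(1-R_1)\big)<\min\{R_1,1-h_2(\beta)\}.
\]
This is the value given in \cite[Sec.~V]{AG}, in agreement with \cite{ARY}.

\section{Conclusion}\label{sec:concl}

The pDCF rate is achievable on every ORC-D, but it can be an arbitrarily small fraction of the capacity. For state-free relay links, it equals the capacity after regularization, and also without regularization when the state is a uniform group state. We have not found a single-letter capacity formula for the general ORC-D. We also do not decide whether Theorem~\ref{th:repair}(b) and (c) extend to state-dependent relay links, or whether \eqref{eq:claim} holds for the Gaussian example of \cite{AG} or for its binary examples with a biased state.

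\appendices

\section{Proof of Lemma \ref{lem:link}}\label{app:link}

The channels $X_R\to(S,Z)$ and $X'\to(Y',Z)$ are memoryless, with capacities $R_1$ and $R_2$. If $R_1=0$, use the direct link only. Otherwise fix $0<\alpha<\min\{1,R_1/\rho\}$, and use $L+1$ blocks of length $n$.

In each of the first $L$ blocks, the source sends a new submessage to the relay with the given code of length $m=\lfloor\alpha n\rfloor$. It also sends an independent submessage over the direct link, at any rate below $R_2$ (or at rate zero).

The relay transmits its index during the following block. The index has rate tending to $\alpha\rho<R_1$, and is independent of the states in that block. A channel code with vanishing maximal error probability therefore delivers it.

For fixed $L$, the union bound shows that the total error probability vanishes as $n\to\infty$. Hence $\mathcal C\ge\frac{L}{L+1}(R_2+\alpha r)$. Let $L\to\infty$ and $\alpha\uparrow\min\{1,R_1/\rho\}$.

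\section{Proof of Lemma \ref{lem:ach}}\label{app:ach}

The scheme is that of \cite[Theorem~7]{CEG}, specialized to this model. We use three standard facts from \cite[Chs.~2 and 3]{EK}. Here $(U,A,B)$ is any finite-valued triple, $0<\epsilon'<\epsilon$, and $\eta(\epsilon)\to0$ as $\epsilon\to0$.

\begin{itemize}
\item[(T1)] If $a^m$ is $\epsilon'$-typical and $B^m\sim\prod_i p(b_i|a_i)$, then $(a^m,B^m)$ is $\epsilon$-typical with probability tending to one, uniformly in $a^m$.
\item[(T2)] For any $(u^m,a^m)$, if $B^m\sim\prod_i p(b_i|u_i)$, then $(u^m,a^m,B^m)$ is $\epsilon$-typical with probability at most $2^{-m(I(A;B|U)-\eta(\epsilon))}$.
\item[(T3)] Let $(U^m,A^m)$ be i.i.d., and draw $2^{mR}$ sequences from $\prod_i p(b_i|U_i)$, independently of each other and of $A^m$ given $U^m$. If $R>I(A;B|U)+\eta(\epsilon')$, then with probability tending to one, one of them is $\epsilon'$-typical with $(U^m,A^m)$.
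\end{itemize}

Since $I(Y;V|U)-I(Z;V|U)=I(Y;V|U,Z)$, we can choose nonnegative rates with $r_0+r_1>r$, $r_0+r_b<\rho$, and
\begin{align*}
r_0&<I(U;Y), & r_c&>I(Y;V|U),\\
r_1&<I(X;V|U,Z), & r_b&>r_c-I(Z;V|U).
\end{align*}
If $I(U;Y)$ or $I(X;V|U,Z)$ is zero, the corresponding layer has rate zero and its decoding step is omitted. Take $\epsilon'<\epsilon$ small enough, and ignore rounding.

\emph{Codebook.} Draw $2^{mr_0}$ i.i.d.\ words $u^m(w_0)$. For each of them, independently draw $2^{mr_1}$ words $x^m(w_0,w_1)$ using $p(x|u)$, and $2^{mr_c}$ words $v^m(w_0,l)$ using $p(v|u)$. Assign each $l$ independently and uniformly to one of $2^{mr_b}$ bins.

\emph{Coding.} The source sends $x^m(w_0,w_1)$. The relay finds the unique $w_0$ for which $(u^m(w_0),Y^m)$ is $\epsilon$-typical. It then picks the first $l$ for which $(u^m(w_0),Y^m,v^m(w_0,l))$ is $\epsilon'$-typical. Its index consists of $w_0$ and the bin of $l$. The destination finds the unique $l$ in this bin whose word is $\epsilon$-typical with $(u^m(w_0),Z^m)$. Finally it finds the unique $w_1$ whose word is $\epsilon$-typical with $(u^m(w_0),v^m(w_0,l),Z^m)$.

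\emph{Error probability.} Averaged over codebooks, the transmitted $(U^m,X^m,Z^m,Y^m)$ is i.i.d. The relay decodes $w_0$ with high probability, by the law of large numbers and (T2). It is therefore enough to analyze the remaining steps run with the true $w_0$.

By (T3), a suitable $l$ exists with high probability. Let $V^m$ be its word. Given $(U^m,Y^m,V^m)$, the pair $(X^m,Z^m)$ has law $\prod_i p(x_i,z_i|u_i,y_i)$, and $p(x,z|u,y)=p(x,z|u,y,v)$. So all five sequences are jointly $\epsilon$-typical with high probability, by (T1).

The bins are independent of $l$ and of all the sequences. By (T2), a wrong $l$ passes the destination's test with probability at most $2^{m(r_c-r_b-I(Z;V|U)+\eta(\epsilon))}$.

Given $U^m$, a word with a wrong $w_1$ is independent of $(V^m,Z^m)$, and $I(X;V,Z|U)=I(X;V|U,Z)$. By (T2), some such word passes with probability at most $2^{m(r_1-I(X;V|U,Z)+\eta(\epsilon))}$.

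All these error probabilities vanish, so a good codebook exists.

\section{Proof of Lemma \ref{lem:conv}}\label{app:conv}

Put $T_i=(X_i,Z_i)$, $U_i=(Y^{i-1},T_{i+1}^n)$ and $t=I(T^n;M)/n$. We have
\[
H(Y^{i-1},T_i^n)-H(Y^i,T_{i+1}^n)=H(T_i|U_i)-H(Y_i|U_i).
\]
Summed over $i$, the left side telescopes to $H(T^n)-H(Y^n)$. Since $H(Y^n)\le\sum_iH(Y_i)$,
\[
H(T^n)\le\sum_i\big[I(U_i;Y_i)+H(T_i|U_i)\big].
\]
Subtracting $H(T^n|M)\ge\sum_iH(T_i|U_i,M)$ gives
\begin{equation}\label{eq:a}
nt\le\sum_i\big[I(U_i;Y_i)+I(T_i;M|U_i)\big].
\end{equation}
Next, the Markov chain $M-Y^n-T^n$ gives
\begin{align}
n(R_1-t)&\ge I(Y^n;M|T^n)=\sum_iI(Y_i;M|T^n,Y^{i-1})\nonumber\\
&\ge\sum_iI(Y_i;M|U_i,T_i).\label{eq:b}
\end{align}
The last step holds because $H(Y_i|T^n,Y^{i-1})=H(Y_i|U_i,T_i)$ by memorylessness, and conditioning reduces entropy.

The state $Z_i$ is independent of $(U_i,X_i)$, and $Y_i$ follows the channel law given $(U_i,T_i)$. Also $M-(U_i,Y_i)-T_i$ is a Markov chain, since $M$ is generated from $Y^n$, and $Y_{i+1}^n$ is generated from $T_{i+1}^n$ with fresh noise.

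Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Then $U=(Q,U_Q)$, $V=M$ and $(X,Z,Y)=(X_Q,Z_Q,Y_Q)$ have a pmf in $\mathcal P$. By \eqref{eq:a} and \eqref{eq:b},
\begin{align*}
a&\triangleq I(U;Y)+I(X,Z;V|U)\ge t,\\
b&\triangleq I(Y;V|U,X,Z)\le R_1-t.
\end{align*}
For every pmf in $\mathcal P$, $a$ is the objective in \eqref{eq:G}, and $a+b$ is the left side of the constraint.

Now use this pmf with probability $\lambda$. With probability $1-\lambda$, send a fixed input and set $U$ and $V$ to a new letter. The mixture lies in $\mathcal P$ and has $b(\lambda)=\lambda b$. Its objective $a(\lambda)$ is continuous, with $a(0)=0$ and $a(1)\ge t$. Choose $\lambda$ with $a(\lambda)=t$. Then $a(\lambda)+b(\lambda)\le R_1$, and so $G(R_1)\ge t$.

\section{Proof of Lemma \ref{lem:card}}\label{app:card}

By Carath\'eodory's theorem, a convex combination of points in $\mathbb R^d$ can be reweighted, without changing its value, so that at most $d+1$ weights are nonzero.

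Fix $u$. Given $(u,v)$, the law of $(X,Z,Y)$ is $p(y|u,v)p(x,z|u,y)$. Keeping these laws fixed, reweight the values of $v$ so as to preserve the averages of $p(y|u,v)$, $H(X|Z,U=u,V=v)$ and $H(Y|Z,U=u,V=v)$. Here $d=|\mathcal Y|+1$. This preserves $p(u,x,z,y)$, the Markov chain $V-(U,Y)-(X,Z)$, and both expressions in \eqref{eq:F}. After relabeling for each $u$, we have $|\mathcal V|\le|\mathcal Y|+2$.

Next keep $p(x|u)$ and $p(v|u,y)$ fixed. Reweight the values of $u$ so as to preserve the averages of $p(x|u)$ and of
\begin{gather*}
I(X;V|Z,U=u)-H(Y|U=u),\\
I(Y;V|Z,U=u)-H(Y|U=u).
\end{gather*}
Here $d=|\mathcal X|+1$. Preserving $p(x)$ preserves $H(Y)$, so both expressions in \eqref{eq:F} are again unchanged, and $|\mathcal U|\le|\mathcal X|+2$.

\begin{thebibliography}{99}

\bibitem{AG} I.~Estella Aguerri and D.~G\"und\"uz, ``Capacity of a class of state-dependent orthogonal relay channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~3, 2016; arXiv:1405.5195.

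\bibitem{CEG} T.~M. Cover and A.~El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~5, 1979.

\bibitem{Kim} Y.-H. Kim, ``Capacity of a class of deterministic relay channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~3, 2008.

\bibitem{ARY} M.~Aleksic, P.~Razaghi, and W.~Yu, ``Capacity of a class of modulo-sum relay channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~3, 2009; arXiv:0704.3591.

\bibitem{KU} W.~Kang and S.~Ulukus, ``Capacity of a class of diamond channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011; arXiv:0808.0948.

\bibitem{AH} R.~Ahlswede and T.~S. Han, ``On source coding with side information via a multiple-access channel and related problems in multi-user information theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, 1983.

\bibitem{TU} R.~Tandon and S.~Ulukus, ``A new upper bound on the capacity of a class of primitive relay channels,'' arXiv:0810.0747, 2008.

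\bibitem{EGN} A.~El Gamal, A.~Gohari, and C.~Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' arXiv:2101.11139, 2021.

\bibitem{Shiu} C.~H.~M. Shiu, ``Counterexample to a proposed capacity characterization of the relay channel,'' arXiv:2609.18727, 2026.

\bibitem{KM} J.~K\"orner and K.~Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~2, 1979.

\bibitem{NG} B.~Nazer and M.~Gastpar, ``The case for structured random codes in network capacity theorems,'' arXiv:0802.0342, 2008.

\bibitem{EMZ} A.~El Gamal, M.~Mohseni, and S.~Zahedi, ``Bounds on capacity and minimum energy-per-bit for AWGN relay channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.

\bibitem{Rag} M.~Raginsky, ``Strong data processing inequalities and $\Phi$-Sobolev inequalities for discrete channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.

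\bibitem{WZ} A.~D. Wyner and J.~Ziv, ``A theorem on the entropy of certain binary sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~6, 1973.

\bibitem{EK} A.~El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
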